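\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{On the commutativity of elliptic Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Buchstaber, Felder and Veselov \cite{BFV} attached to each Weyl group a
commuting family of differential-reflection operators with elliptic
coefficients; a related family appears in the work of Cherednik \cite{Ch}.
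Etingof and Ma \cite{EM1} extended the construction of \cite{BFV} to an
arbitrary finite group $W$ acting linearly on a complex torus, and their
main theorem says that the resulting elliptic Dunkl operators commute. They
expand a commutator as $\sum_{g\ne 1}\varphi_g g$, where $\varphi_g$ is a
meromorphic section of a line bundle with no nonzero holomorphic sections,
so the whole difficulty is to show that $\varphi_g$ has no poles. For this
they use the sheaf of Cherednik algebras and a part of its
Poincar\'e--Birkhoff--Witt theorem \cite{E}, which in turn rests on the
commutativity of the rational Dunkl--Opdam operators (\cite{DO}; see
\cite{EM2} for a short proof). We know of no other proof in this generality.

The purpose of this note is to prove the theorem of Etingof and Ma without
these tools. It is enough to look for poles at points which lie on just one
reflection hypertorus. Near such a point, the substitution
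$(s,t)\mapsto(sts^{-1},s)$ in a sum over the factorizations $g=st$ brings
the coefficient of $g$ to the form \eqref{key}, which is visibly
holomorphic. The proof occupies Section \ref{main}; Sections \ref{prelim}
and \ref{constr} only set up the operators. In Section \ref{conseq} we
observe that the same computation allows a weaker assumption on the line
bundle, and gives the Dunkl--Opdam theorem as a by-product.

The closest earlier argument is the one for Weyl groups in
\cite[Section 3]{BFV}. There one notes that the roots contributing to a
given rotation lie in a plane, finds the two terms which are singular on a
given mirror, and checks that their residues cancel. Our computation is a
version of this cancellation. What we add is that it needs no roots, no
passage to rank two and no enumeration of singular terms, so that it applies
without change to reflections of any order and to all reflection hypertori.
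The deduction of the theorem from the absence of poles follows
\cite{BFV,EM1}, and the device of assembling Dunkl operators into a deformed
de Rham differential is taken from \cite[Section 2.2]{DO}. For the related
question of flatness of Knizhnik--Zamolodchikov connections, see \cite{BMR}
in the rational case and \cite{TY} in the elliptic case for root systems.

\section{Preliminaries}\label{prelim}

\subsection{Reflection hypertori}

Fix a compact complex torus $X=V/\Gamma$ and a finite group
$W\subset\GL(V)$ preserving the lattice $\Gamma$. The group acts on
functions and differential forms by $w(\xi)=(w^{-1})^*\xi$. Elements of
$V^*$ will also be regarded as constant $1$-forms on $X$.

We call $s\in W$ a reflection if its fixed space in $V$ is a hyperplane, and
then we choose $\alpha_s\in V^*$ with this hyperplane as its kernel. For
$\beta\in V^*$, the functional $s(\beta)-\beta$ vanishes on $\ker\alpha_s$,
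so
\begin{equation}\label{refl}
\alpha_s\wedge s(\beta)=\alpha_s\wedge\beta.
\end{equation}

The connected components of the fixed set $X^s$ of a reflection are called
reflection hypertori. Let $\cS$ be the finite set of pairs $(H,s)$, where
$s$ is a reflection and $H$ is a component of $X^s$. The group acts on it by
$w(H,s)=(wH,wsw^{-1})$. (In \cite{EM1} the pair $(H,s)$ is recorded as
$(H,j)$, where $s=g_H^j$ and $g_H$ is the distinguished generator of the
pointwise stabilizer of $H$.) Locally $H$ is the zero set of an affine
function $z$, unique up to a constant factor; the form $dz/z$ does not
depend on this factor.

\subsection{Topologically trivial line bundles}

By the Appell--Humbert theorem \cite[Section 2]{Mu}, topologically trivial
holomorphic line bundles on $X$ correspond, up to isomorphism, to characters
$\chi:\Gamma\to U(1)$. Sections of the bundle attached to $\chi$ are
functions on $V$ satisfying $\psi(x+\gamma)=\chi(\gamma)\psi(x)$ for
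$\gamma\in\Gamma$.

\begin{lemma}\label{vanish}
If $\chi\ne1$, then every holomorphic $p$-form on $X$, $p\ge0$, with values
in this bundle is zero.
\end{lemma}

\begin{proof}
The coefficients of the form are bounded entire functions on $V$, hence
constants. A nonzero constant cannot transform by $\chi\neq 1$.
\end{proof}

Let $\cL$ be the bundle attached to $\chi$. For $w\in W$ put
\[
\cL^w=(w^{-1})^*\cL,\qquad \cM_w=\Hom(\cL^w,\cL)=(\cL^w)^*\otimes\cL .
\]
Thus $w$ takes sections of $\cL^g$ to sections of $\cL^{wg}$, and $\cM_w$ is
attached to the character $\gamma\mapsto\chi(\gamma-w^{-1}\gamma)$. At a
point $x$ fixed by $w$, the fiber of $\cM_w$ is $\End(\cL_x)=\bC$. We always
use this identification when speaking of residues.

\section{Definition of the operators}\label{constr}

In this section, which follows \cite[Section 3]{EM1}, and in the next one,
$\cL$ is a topologically trivial holomorphic line bundle such that
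$\cL^w\not\cong\cL$ for all $w\ne1$.

\subsection{The forms $f_{H,s}$}

\begin{lemma}\label{forms}
For each $(H,s)\in\cS$ there is a unique meromorphic $\cM_s$-valued $1$-form
$f_{H,s}$ on $X$ which is a multiple of $\alpha_s$, is holomorphic outside
$H$, and has a simple pole with residue $1$ along $H$. The last condition
means that locally $f_{H,s}=\phi\,dz/z$, where $\phi$ is holomorphic and
$\phi|_H=1$.
\end{lemma}

\begin{proof}
The quotient of $X$ by the identity component of $X^s$ is the elliptic curve
$E=\bC/\alpha_s(\Gamma)$, and $H$ is the fiber over a point $p\in E$. The
character of $\cM_s$ is trivial on $\Gamma\cap\ker\alpha_s$, so $\cM_s$ is
the pullback of a nontrivial line bundle $\cN$ of degree $0$ on $E$. By the
Riemann--Roch theorem, $\cN$ has a nonzero meromorphic section whose only
possible singularity is a simple pole at $p$, and by Lemma \ref{vanish} this
pole does occur. Pull the section back to $X$ and multiply it by $\alpha_s$.
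The residue of the resulting form is a nonzero holomorphic function on the
compact connected manifold $H$, hence a constant, and we divide by this
constant. Uniqueness follows from Lemma \ref{vanish}.
\end{proof}

\subsection{Elliptic Dunkl operators}

Let $\nabla$ be any flat holomorphic connection on $\cL$, and
$C:\cS\to\bC$ any $W$-invariant function. For every $s\in W$ define an
$\cM_s$-valued $1$-form
\[
\omega_s=\sum_{H:\,(H,s)\in\cS}C(H,s)f_{H,s}.
\]
It is a multiple of $\alpha_s$ if $s$ is a reflection, and is zero
otherwise.

\begin{definition}[\cite{EM1}]
The \emph{elliptic Dunkl operator} in the direction $v\in V$ is
\[
\cD_v=\cD^{\cL,\nabla}_{v,C}=\nabla_v-\sum_{s\in W}\langle\omega_s,v\rangle\,s .
\]
It acts on meromorphic sections of $\cL$ over $W$-invariant open subsets of
$X$.
\end{definition}

The connection $\nabla$ induces flat connections on the bundles $\cL^w$ and
$\cM_w$. We write $d$ for the covariant exterior derivative on forms with
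values in any of them. It satisfies the Leibniz rule, commutes with $W$, and
has square zero.

\section{The commutativity theorem}\label{main}

\begin{theorem}[{\cite[Theorem 4.1]{EM1}}]\label{commute}
For all $u,v\in V$ one has $[\cD_u,\cD_v]=0$.
\end{theorem}

\begin{proof}
For an $\cL$-valued meromorphic form $\xi$, put
\[
\cD\xi=d\xi-\sum_{s\in W}\omega_s\wedge s(\xi).
\]
Let $(v_i)$ and $(\beta_i)$ be dual bases of $V$ and $V^*$. For a section
$\psi$ of $\cL$ we have $\cD\psi=\sum_j(\cD_{v_j}\psi)\beta_j$, and
\eqref{refl} gives $\cD(\psi\beta_j)=\cD\psi\wedge\beta_j$. Hence
\[
\cD^2\psi=\sum_{i<j}\bigl([\cD_{v_i},\cD_{v_j}]\psi\bigr)\,\beta_i\wedge\beta_j .
\]
On the other hand, if we expand $\cD^2\psi$ by the definition of $\cD$, each
term $\omega_s\wedge s(d\psi)$ occurs twice with opposite signs. What
remains is
\begin{equation}\label{curv}
\cD^2\psi=\sum_{g\in W}\Omega_g\,g(\psi),\qquad
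\Omega_g=-d\omega_g+\sum_{st=g}\omega_s\wedge s(\omega_t).
\end{equation}
Here $\Omega_g$ is a meromorphic $2$-form on $X$ with values in $\cM_g$, and
it suffices to show that it is zero.

For $g=1$ this holds term by term: $\omega_1=0$, and for a reflection $s$
the form $\omega_s\wedge s(\omega_{s^{-1}})$ is a multiple of
$\alpha_s\wedge s(\alpha_s)=0$. For $g\ne1$ the bundle $\cM_g$ is
nontrivial, so by Lemma \ref{vanish} we only need the following.

\begin{lemma}\label{regular}
For every $g\in W$, the form $\Omega_g$ is holomorphic on $X$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{regular}]
Poles can occur only on reflection hypertori. Distinct hypertori intersect
in codimension at least $2$, and holomorphic functions extend across
analytic sets of such codimension by the Riemann extension theorem. So it is
enough to work near a point $b$ lying on exactly one hypertorus.

Let $U$ be a $W$-invariant union of small disjoint balls centered at the
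points of $Wb$, each meeting only the hypertorus through its center. Choose
a nowhere vanishing flat section $e$ of $\cL$ on $U$, and trivialize $\cL^w$
by $w(e)$. Then all our forms become scalar-valued, with the usual $d$ and
the usual action of $W$. The residues of the $f_{H,s}$ are still $1$,
because $s(e)=e$ at the fixed points of $s$.

Define a closed $1$-form $\theta$ and locally constant functions $c_s$ on
$U$ as follows. On a ball which meets the hypertorus $H=\{z=0\}$, put
$\theta=dz/z$ and $c_s=C(H,s)$, with $c_s=0$ if $(H,s)\notin\cS$. Then for
all $s,t\in W$,
\[
\omega_s=c_s\theta+\eta_s,\qquad s(\theta)=\theta,\qquad
s(c_t)=c_{sts^{-1}},
\]
where $\eta_s$ is holomorphic on $U$; the last equality is the invariance
$C(s^{-1}H,t)=C(H,sts^{-1})$. Since $\theta\wedge\theta=0$, we get
\[
\omega_s\wedge s(\omega_t)=\eta_s\wedge s(\eta_t)
+\theta\wedge\bigl(c_s\,s(\eta_t)-c_{sts^{-1}}\eta_s\bigr).
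\]
The substitution $(s,t)\mapsto(sts^{-1},s)$ permutes the pairs with product
$g$, so
$\sum_{st=g}c_{sts^{-1}}\eta_s=\sum_{st=g}c_s\eta_t$. Therefore
\begin{equation}\label{key}
\Omega_g=-d\eta_g+\sum_{st=g}\eta_s\wedge s(\eta_t)
+\sum_{st=g}c_s\,\theta\wedge\bigl(s(\eta_t)-\eta_t\bigr).
\end{equation}
Every term here is holomorphic. Indeed, if $c_s\ne0$ on a ball which meets
$H$, then $s$ fixes $H$ pointwise, so $s(\eta_t)$ and $\eta_t$ agree on
vectors tangent to $H$. Thus the holomorphic form
$dz\wedge(s(\eta_t)-\eta_t)$ vanishes at every point of $H$ in the ball, and
is divisible by $z$.
\end{proof}

This completes the proof of Theorem \ref{commute}.
\end{proof}

\section{Two consequences of the proof}\label{conseq}

\subsection{Line bundles with nontrivial stabilizer}

Lemma \ref{forms} needs $\cM_s$ to be nontrivial only when $s$ is a
reflection. Commutativity is stated under this weaker assumption in
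\cite[Section 2.6]{EFMV}, with a reference to \cite{BFV,EM1}. It follows
directly from Lemma \ref{regular}.

\begin{proposition}
Theorem \ref{commute} holds as soon as $\cL^s\not\cong\cL$ for every
reflection $s\in W$.
\end{proposition}

\begin{proof}
Formula \eqref{curv} and Lemma \ref{regular} are unaffected, so it remains
to show that $\Omega_g=0$ when $\cM_g$ is trivial. In this case
$\omega_g=0$, and the lift of
$\Omega_g=\sum_{st=g}\omega_s\wedge s(\omega_t)$ to $V$ is holomorphic and
$\Gamma$-periodic, hence constant. By the proof of Lemma \ref{forms}, a
nonzero term of this sum lifts to
$\phi_1(\alpha(x))\phi_2(\beta(x))\,\alpha\wedge\beta$, where
$\alpha=\alpha_s$ and $\beta=s(\alpha_t)$ are linearly independent, and
$\phi_1(z+a)=\epsilon\phi_1(z)$ for some $a\in\bC$ and $\epsilon\ne1$.
Choose $y\in V$ with $\alpha(y)=a$ and $\beta(y)=0$, and let $T_y$ be
pullback under translation by $y$. Then $T_y-\epsilon$ kills this term. The
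product of these commuting operators, taken over all nonzero terms, kills
$\Omega_g$. But it multiplies a constant form by $\prod(1-\epsilon)\ne0$.
\end{proof}

\subsection{The rational case}

\begin{proposition}[\cite{DO}]
Let $W\subset\GL(V)$ be any finite group, and $C$ a conjugation invariant
function on its set of reflections. Then the operators
$\partial_v-\sum_s C(s)\alpha_s(v)\alpha_s^{-1}s$, $v\in V$, commute.
\end{proposition}

\begin{proof}
Replace $X$ by $V$ and $\cL$ by the trivial bundle, and take
$\omega_s=C(s)\,d\log\alpha_s$ for reflections $s$. The proofs of
\eqref{curv} and Lemma \ref{regular} apply word for word, so $\Omega_g$ is
holomorphic on $V$. Its coefficients are homogeneous of degree $-2$, and
therefore vanish.
\end{proof}

\end{document}
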